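\documentclass[twoside,11pt]{article}
\usepackage{latexsym,amsmath,amssymb,times}
\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\newtheorem{cor}[te]{Corollary}
\newtheorem{fac}[te]{Fact}
\newtheorem{lem}[te]{Lemma}
\newtheorem{ex}[te]{Example}
\def\dok{\noindent{\bf Proof. }}
\def\kdok{\hfill $\Box$ \par \vspace*{2mm}}
\newcommand{\claim}[1]{\par\vspace{2mm}\noindent{\it Claim #1.}}
\newcommand{\pclaim}[1]{\par\vspace{2mm}\noindent{\it Proof of Claim #1.}}
\def\o{\omega}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\B{{\mathbb B}}
\def\X{{\mathbb X}}
\def\Y{{\mathbb Y}}
\def\T{{\mathbb T}}
\def\U{{\mathbb U}}
\def\I{{\mathcal I}}
\def\cont{{\mathfrak c}}
\def\la{\langle}
\def\ra{\rangle}
\def\down{{\downarrow}}
\def\rest{{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Fin}{Fin}
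\DeclareMathOperator{\sq}{sq}
\DeclareMathOperator{\ro}{ro}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Val}{Val}

\begin{document}
\thispagestyle{plain}
\begin{center}
{\Large \bf Between $\bf A_1$ and $\bf D_5$: the Forcing Types\\[2mm]
of Countable Relational Structures}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We determine which forcing notions occur as the poset $\P(\X)$ of copies of a
countable relational structure $\X$. They are the analytic pre-orders whose
homogeneity is witnessed by an analytic set, and each of them is realized by a
graph. The separative quotients of the posets of copies are characterized up to
isomorphism, and their possible sizes are exactly $1$, $\aleph_0$, $\aleph_1$ and
$\cont$. Among the forcings obtained are the measure algebra, $\Col(\o,\o_1)$ and
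the algebra adding $\aleph_1$ Cohen reals. We also construct a countable
indivisible digraph whose poset of copies collapses the continuum to $\o$.

{\sl 2020 Mathematics Subject Classification}: 03C15, 03E15, 03E40, 20M20.

{\sl Keywords}: poset of copies, analytic forcing, self-embedding monoid,
indivisibility.
\end{abstract}

\section{Introduction}

The copies of a one-way infinite path inside itself are its tails, and forcing with
them is trivial. In the digraph of the full binary tree the copies are the cones,
and they add a Cohen real. In the countable graph without edges every infinite set
is a copy, and we get $P(\o)/\Fin$. Can the copies of a countable graph give random
forcing in the same way? Can they add exactly $\aleph_1$ Cohen reals, whatever the
size of the continuum? We answer such questions by describing all the forcing
notions $\la\P(\X),\subset\ra$, where $\X$ is a countable relational structure and
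$\P(\X)$ consists of the ranges of its self-embeddings.

Kurili\'c \cite{Ktow} sorted the countable binary structures into four columns and
five rows. Columns $A$ and $B$ contain the structures for which the separative
quotient $\sq\P(\X)$ has size $1$ and $\aleph_0$, column $D$ those for which it is
atomless and $\sigma$-closed, and column $C$ all the others. In rows 1 and 2 there
are $1$ and $\aleph_0$ copies, and row 3 consists of the divisible structures with
$\cont$ copies. The indivisible structures are in row 5, if all infinite sets are
copies, and in row 4 otherwise. The main result of \cite{Ktow} says which ten of
the twenty classes are non-empty. Columns $A$ and $B$ give the trivial and the Cohen
forcing. Column $C$ is defined by exclusion. It is shown in \cite{Ktow} that $C_3$
contains a structure collapsing $\cont$, and that the posets from $C_4$ are
equivalent to quotients of $P(\o)$ by co-analytic ideals.

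The forcing has been computed for many particular classes: linear orders
\cite{KurTod,Kscatt}, the Rado graph \cite{KTRado,GuzTod}, the generic triangle-free
graph \cite{GuzTod}, ultrahomogeneous tournaments \cite{KTtour} and monomorphic
structures \cite{Kmono}. For the countable structures on this list the outcome is a
$\sigma$-closed forcing, or the Sacks forcing followed by an $\o$-distributive one.
Collapsing algebras appear for uncountable ordinals \cite{Kunc}. We go in the
opposite direction, from a forcing to a structure; we know of no earlier general
theorem of this kind. The following results are proved in ZFC.

\begin{itemize}
\item[(I)] The Boolean completions of the posets of copies of countable structures
are exactly the completions of the {\it analytically homogeneous} pre-orders, defined
in Section \ref{S2}. The separative quotients have a parallel description. All of
them are realized by connected graphs from row 3 (Theorems \ref{main1} and
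\ref{main2}).
\item[(II)] The size of $\sq\P(\X)$ is $1$, $\aleph_0$, $\aleph_1$ or $\cont$, and
each value occurs (Theorem \ref{size}). If $\aleph_1<\cont$, the class $C_3$, and no
other, splits into two; see Figure \ref{FIG}.
\item[(III)] Each of the algebras from (I) embeds completely into the algebra of a
countable indivisible digraph, and $\Col(\o,\cont)$ occurs in $C_4$ (Theorem
\ref{indiv} and Corollary \ref{collapse}).
\end{itemize}

The main result is (I). Its hypothesis is easy to verify in practice, and in Section
\ref{S7} we do so for the random, Sacks, Miller, Laver, Mathias and Silver forcings
and for several uncountable products. We do not obtain an exact description of the
algebras of the indivisible structures taken alone.

\begin{figure}[htb]
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c|c|c|c}
$\P(\X)=[X]^\o$            &       &       &                  &             & $D_5$\\
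other indivisible          &       &       &                  & $C_4$       & $D_4$\\
divisible, $\cont$ copies  & $A_3$ & $B_3$ & $C_3^{\aleph_1}$ & $C_3^\cont$ & $D_3$\\
$\aleph_0$ copies          & $A_2$ & $B_2$ &                  &             &      \\
one copy                   & $A_1$ &       &                  &             &      \\ \hline
$|\sq\P(\X)|$              & $1$   & $\aleph_0$ & $\aleph_1$  & $\cont$     & $\cont$
\end{tabular}
\end{center}
\vspace{-4mm}
\caption{The non-empty classes, if $\aleph_1<\cont$}\label{FIG}
\end{figure}

Our notation mostly follows \cite{Ktow}. Countable structures are infinite, their
relational language is arbitrary, and embeddings preserve the relations and their
negations. $\Emb(\X)$ is the monoid of self-embeddings of $\X$, and
$\P(\X)=\{f[X]:f\in\Emb(\X)\}$ is always ordered by inclusion. $\X$ is {\it
indivisible} iff in each partition of $X$ into two sets one of them contains a copy.

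In a pre-order $\P=\la P,\leq\ra$ we put $p\down=\{q:q\leq p\}$, and $p\perp q$ means
that $p\down\cap q\down=\emptyset$. We write $p\leq^*q$ iff every element compatible
with $p$ is compatible with $q$. The antisymmetric quotient of $\la P,\leq^*\ra$ is
$\sq\P$, its Boolean completion is $\ro\P$, and $e:P\to(\ro\P)^+$ is the canonical
map. Let $\B_\X=\ro\P(\X)$ and $\Col(\o,\kappa)=\ro\la{}^{<\o}\kappa,\supset\ra$.
A monoid $M$ is regarded as a pre-order by
$$x\leq y\;\Leftrightarrow\; x\in yM .$$
For basic facts on analytic sets and on forcing see \cite{Kech} and \cite{Jech}.

\section{Analytic homogeneity}\label{S2}

Since $\leq^*$ is defined from compatibility alone, we have

\begin{fac}\rm\label{basic}
Let $\P$ and $\Q$ be pre-orders and $\B$ a complete Boolean algebra.

(a) If $\varphi:P\to Q$ is onto and $p\perp q\Leftrightarrow\varphi(p)\perp\varphi(q)$,
then $\sq\P\cong\sq\Q$.

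(b) If $\varphi:P\to\B^+$ has dense range and
$p\perp q\Leftrightarrow\varphi(p)\wedge\varphi(q)=0$, then
$p\leq^*q\Leftrightarrow\varphi(p)\leq\varphi(q)$. Hence $\sq\P\cong\varphi[P]$ and
$\ro\P\cong\B$.
\end{fac}

Let $\P$ be a pre-order and $p\in P$. A relation $R\subset P\times p\down$ will be
called a {\it similarity below $p$} iff

(S1) $\dom R$ is dense in $\P$ and $\ran R$ is dense in $p\down$;

(S2) $q\perp q'\Leftrightarrow r\perp r'$, whenever $q\,R\,r$ and $q'R\,r'$.

\noindent
For instance, an isomorphism between a dense subset of $\P$ and a dense subset of
$p\down$ is a similarity. We call $R$ {\it exact} iff it satisfies the following
condition, which implies (S1) and (S2).

(S3) $\dom R=P$, $\ran R=p\down$, and $q\leq q'\Leftrightarrow r\leq r'$, whenever
$q\,R\,r$ and $q'R\,r'$.

\vspace{2mm}
A pre-order $\P$ is {\it analytic} iff $P$ is a non-empty analytic subset of a Polish
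space and $\leq$ is an analytic relation. Incompatibility is not required to be
analytic. For $H\subset P^3$ let $H_p=\{\la q,r\ra:\la p,q,r\ra\in H\}$. An analytic
pre-order $\P$ will be called

- {\it analytically homogeneous} iff there is an analytic set $H\subset P^3$ such that
the set $D=\{p:H_p\neq\emptyset\}$ is dense and $H_p$ is a similarity below $p$, for
each $p\in D$;

- {\it exactly homogeneous} iff it has a largest element and there is an analytic set
$H\subset P^3$ such that $H_p$ is an exact similarity below $p$, for each $p\in P$.

\noindent
No coherence between the similarities $H_p$ for different $p$ is assumed.

\begin{lem}\rm\label{theta}
If $R$ is a similarity below $p$ and $\B=\ro\P$, then there is an isomorphism
$\theta:\B\to\B\rest e(p)$ such that $\theta(e(q))=e(r)$, whenever $q\,R\,r$.
\end{lem}
\dok
By (S1), the sets $e[\dom R]$ and $e[\ran R]$ are dense in $\B$ and in $\B\rest e(p)$.
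Let $q\,R\,r$ and $q'R\,r'$. Then $e(q)\leq e(q')$ iff each element of $\dom R$
compatible with $q$ is compatible with $q'$. By (S2) this holds iff each element of
$\ran R$ compatible with $r$ is compatible with $r'$, that is, iff $e(r)\leq e(r')$.
So $R$ induces an order isomorphism between the two dense sets, and it extends to the
completions.
\kdok

The passage from copies to the divisibility pre-order of $\Emb(\X)$, used in the next
statement, is from \cite{Kdif}.

\begin{prop}\rm\label{nec}
If $\X$ is a countable structure, then the pre-order $\Emb(\X)$ is exactly homogeneous
and $\sq\Emb(\X)\cong\sq\P(\X)$.
\end{prop}
\dok
Let $X=\o$. A failure to be an embedding is witnessed by finitely many values, so
$\Emb(\X)$ is closed in $\o^\o$. If $f[X]\subset g[X]$, then
$g^{-1}\circ f\in\Emb(\X)$. Thus $f\leq g\Leftrightarrow f[X]\subset g[X]$, and Fact
\ref{basic}(a) applies. Composition is continuous, so $\leq$ and
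$H=\{\la f,g,f\circ g\ra:f,g\in\Emb(\X)\}$ are analytic. Since $f$ is injective,
$H_f$ satisfies (S3).
\kdok

\section{Monoids and graphs}\label{S3}

By a {\it closed} (resp.\ {\it analytic}) {\it monoid} we mean a closed (resp.\
analytic) submonoid of a product $\prod_{n\in\o}K_n$ of at most countable discrete
groups. First we represent closed monoids by graphs. Replacing the coloured arrows of
a Cayley graph by finite graphs is a classical method, which goes back to Frucht; for
monoids see \cite{HedPul}.

\begin{te}\rm\label{graph}
For each closed monoid $M$ there is a countable connected divisible graph $\Gamma$
such that $\P(\Gamma)\cong\la\{mM:m\in M\},\subset\ra$.
\end{te}
\dok
For $k\geq5$ let the graph $W_k$ consist of a cycle of length $k$, two non-adjacent
{\it poles} $a$ and $b$ joined to all vertices of the cycle, and two more vertices
forming a triangle with $a$. It is connected and each of its vertices lies in a
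triangle.

\claim{1} If $h:W_k\hookrightarrow W_l$, then $k=l$, $h$ is onto, $h(a)=a$ and $h(b)=b$.

\pclaim{1} The poles are the only vertices of degree $\geq5$, so poles go to poles.
Their common neighbours form the cycle, so a $k$-cycle embeds in an $l$-cycle and
$k=l$. Thus $h$ is an automorphism, and the poles have different degrees, $k+2$ and $k$.

\vspace{2mm}
The sets $M_n=\{m\rest n:m\in M\}$, $n\in\o$, are pairwise disjoint, and $M_n$ is a
submonoid of the group $\prod_{i<n}K_i$, with unit $1_n$. Let $V=\bigcup_nM_n$.
Consider the right translations $x\mapsto xy$ of $M_n$, for $n\in\o$ and $y\in M_n$,
and the restriction maps $M_{n+1}\to M_n$. List these maps as $f_k$, $k\geq5$, so that
each occurs infinitely often. The graph $\Gamma$ is obtained from the independent set
$V$ as follows. For each $k\geq5$ and $x\in\dom f_k$ add a new copy $W_{k,x}$ of $W_k$,
join its pole $a$ to $x$, and join its pole $b$ to $f_k(x)$. There are paths from
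$1_n$ to all elements of $M_n$ and to $1_{n+1}$, so $\Gamma$ is connected.

For $m\in M$ let $V_m=\bigcup_n(m\rest n)M_n$ and
$$\textstyle C_m=V_m\cup\bigcup\{W_{k,x}:k\geq5\wedge x\in V_m\cap\dom f_k\}.$$

\claim{2} $\P(\Gamma)=\{C_m:m\in M\}$.

\pclaim{2} Let $m\in M$ and put $\Phi(x)=(m\rest n)x$, for $x\in M_n$. This is an
injection of $V$ which preserves each $M_n$ and commutes with each $f_k$. Sending
$W_{k,x}$ identically onto $W_{k,\Phi(x)}$ we extend it to a self-embedding of
$\Gamma$ with range $C_m$.

Conversely, let $\Phi\in\Emb(\Gamma)$. The vertices of infinite degree are exactly
those of $V$, so $\Phi[V]\subset V$. The neighbours of a vertex from $V$ are poles,
and no two poles are adjacent. Thus the vertices lying in a triangle are exactly those
outside $V$, and $\Phi$ maps $\Gamma\setminus V$ into itself. The components of
$\Gamma\setminus V$ are the graphs $W_{k,x}$ so, by Claim 1, $\Phi$ maps $W_{k,x}$
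onto some $W_{k,y}$, respecting both poles. Each pole has exactly one neighbour in
$V$, which gives
$$\Phi(x)=y\in\dom f_k\quad\mbox{and}\quad\Phi(f_k(x))=f_k(\Phi(x)).$$
Hence $m_n=\Phi(1_n)\in M_n$, $\Phi(x)=\Phi(1_nx)=m_nx$ for $x\in M_n$, and
$m_{n+1}\rest n=m_n$. Since $M$ is closed, $m=\bigcup_nm_n\in M$, and the range of
$\Phi$ is $C_m$.

\vspace{2mm}
Now $C_m\subset C_l$ iff $(l^{-1}m)\rest n\in M_n$ for all $n$. As $M$ is closed, this
means that $l^{-1}m\in M$, that is, $mM\subset lM$. Finally, each copy meets both $V$
and its complement, so $\Gamma$ is divisible.
\kdok

Next we replace an analytic monoid by a closed one. The witnesses of membership are
stored in an additional coordinate. This coordinate is commutative, and therefore it
creates no new incompatibility.

\begin{te}\rm\label{closed}
For each analytic monoid $N$ there is a closed monoid $M$ such that $\sq M\cong\sq N$
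and $|\{mM:m\in M\}|=\cont$.
\end{te}
\dok
Let $N\subset\prod_nK_n$ and let $\pi:\o^\o\to N$ be a continuous surjection. Let $A_n$
be the free abelian group on the set ${}^n\o$, and define a continuous injection
$\delta:\o^\o\to\prod_nA_n$ by $\delta(z)=\la z\rest n:n\in\o\ra$. Let $M$ be the
submonoid of $\prod_nK_n\times\prod_nA_n$ generated by the pairs
$\la\pi(z),\delta(z)\ra$ and $\la1,\delta(z)\ra$, $z\in\o^\o$. Its elements are the
pairs
\begin{equation}\label{form}
\la\pi(z_1)\cdots\pi(z_j),\;\delta(z_1)+\dots+\delta(z_k)\ra,\qquad 0\leq j\leq k<\o .
\end{equation}
The number $k$, which we call the length, is the coordinate of (\ref{form}) in
$A_0\cong{\mathbb Z}$.

We show that $M$ is closed. Let $m^l\to m$, where $m^l$ is given by (\ref{form}) with
$j^l$, $k^l$ and $z^l_i$. The length is eventually constant so, passing to a
subsequence, we assume that $k^l=k$ and $j^l=j$. For each $n$ the sum
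$z_1^l\rest n+\dots+z_k^l\rest n$ is eventually constant in $A_n$. Nothing cancels in
such a sum, so the set $\{z_i^l\rest n:1\leq i\leq k,\ l\in\o\}$ is finite. Thus all
$z_i^l$ lie in a compact subset of $\o^\o$ and, on a further subsequence,
$z_i^l\to z_i$ for each $i$. By continuity $m$ is of the form (\ref{form}).

The first projection is a homomorphism from $M$ onto $N$, so it preserves
compatibility. Conversely, let $\la g,a\ra,\la h,b\ra\in M$, where $g$ and $h$ are
compatible in $N$; say $g\pi(u)=h\pi(v)$. Then
$$\la g,a\ra\,\la\pi(u),\delta(u)+\delta(v)+b\ra
 =\la h,b\ra\,\la\pi(v),\delta(v)+\delta(u)+a\ra ,$$
and all four factors belong to $M$. By Fact \ref{basic}(a), $\sq M\cong\sq N$.

The only element of length 1 in $\la1,\delta(z)\ra M$ is $\la1,\delta(z)\ra$, so these
sets are different for different $z\in\o^\o$.
\kdok

\section{The representation theorems}\label{S4}

It remains to turn a homogeneous pre-order into a monoid. Composing the isomorphisms
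from Lemma \ref{theta} is not enough, since two compositions with overlapping ranges
need not have a common right multiple. So we use their inverses too, and obtain a
partial action of a free group, a notion familiar from the theory of inverse semigroups
(see \cite{Exel}). We then select an analytic family of everywhere defined elements
which is large enough to supply the common multiples.

\begin{te}\rm\label{free}
If $\P$ is analytically homogeneous, then there is an analytic monoid $N$ such that
$\ro N\cong\ro\P$. If $\P$ is exactly homogeneous, we can have $\sq N\cong\sq\P$.
\end{te}
\dok
Let $H$ and $D$ witness the homogeneity and let $\B=\ro\P$. The set $D$ is analytic, so
there is a continuous surjection $z\mapsto p_z$ from $\o^\o$ onto $D$. Let
$R_z=H_{p_z}$, and let $\theta_z:\B\to\B\rest e(p_z)$ be given by Lemma \ref{theta}.

A {\it letter} is a symbol $z$ or $z^{-1}$, where $z\in\o^\o$. Put
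$R_{z^{-1}}=R_z^{-1}$ and $\theta_{z^{-1}}=\theta_z^{-1}$. For a word $w=a_k\dots a_1$
let
$$\theta_w=\theta_{a_k}\circ\dots\circ\theta_{a_1}$$
be the composition of partial maps; for the empty word it is $\id_\B$. Each $\theta_w$
is an order isomorphism between two non-empty downwards closed subsets of $\B$, because
such maps are closed under composition and inversion. Let $\overline w$ be the reduced
form of $w$ and $F$ the free group of reduced words. Since
$\theta_a\circ\theta_{a^{-1}}\subset\id_\B$, we have
\begin{equation}\label{red}
\theta_w\subset\theta_{\overline w}\quad\mbox{and, hence,}\quad
\theta_g\circ\theta_h\subset\theta_{gh},\ \mbox{ for }g,h\in F .
\end{equation}
A {\it $w$-chain from $r_0$ to $r_k$} is a sequence $r_0,q_1,r_1,\dots,q_k,r_k$ in $P$
such that
$$r_{i-1}\leq q_i\quad\mbox{and}\quad q_i\,R_{a_i}\,r_i,\qquad\mbox{for }1\leq i\leq k .$$

\claim{1} If there is a $w$-chain from $r_0$, then $e(r_0)\in\dom\theta_w$.

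\pclaim{1} We have $\theta_{a_i}(e(q_i))=e(r_i)$, and $\dom\theta_{a_i}$ is downwards
closed. By induction on $i$, $\theta_{a_i\dots a_1}(e(r_0))$ is defined and
$\leq e(r_i)$.

\claim{2} If $\dom\theta_w\neq\{0\}$, then there is a $w$-chain from $p_z$, for some $z$.

\pclaim{2} We show by induction on $k$ that, if $s\in P$ and $e(s)\in\ran\theta_w$, then
there is a $w$-chain to some $r_k\leq s$. For $k=0$ take $r_0=s$. Let $w=a_kw'$. There
is $r_k\leq s$ in $\ran R_{a_k}$. Indeed, if $a_k=z^{-1}$, then this set is dense. If
$a_k=z$, then $e(s)\leq e(p_z)$, so $s$ is compatible with $p_z$, and $\ran R_z$ is
dense below $p_z$. Take $q_k$ such that $q_k\,R_{a_k}\,r_k$. As $e(r_k)\leq e(s)$, we
have $e(r_k)\in\ran\theta_w$ and, hence,
$e(q_k)=\theta_{a_k}^{-1}(e(r_k))\in\ran\theta_{w'}$. So there is a $w'$-chain to some
$r_{k-1}\leq q_k$, and we append $q_k,r_k$ to it.

If $\dom\theta_w\neq\{0\}$, then $\ran\theta_w$ contains some $e(s)$, and a $w$-chain
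exists. Its first term can be replaced by any smaller element, in particular by one
from $D$.

\vspace{2mm}
Let $N$ be the submonoid of $F$ generated by the set
$$S=\{\overline{wz}:z\in\o^\o,\ w\mbox{ is a word and there is a $w$-chain from }p_z\}.$$
Taking the empty word we see that $z\in S$, for each $z\in\o^\o$. For $w$ and $z$ as in
the definition of $S$, Claim 1 gives
$\ran\theta_z=\B\rest e(p_z)\subset\dom\theta_w$, so $\theta_{wz}$ is defined on all of
$\B$. By (\ref{red}),
\begin{equation}\label{total}
\dom\theta_g=\B\quad\mbox{and}\quad\theta_{gh}=\theta_g\circ\theta_h,\qquad
\mbox{for }g,h\in N .
\end{equation}
Define $\varphi:N\to\B^+$ by $\varphi(g)=\theta_g(1)$.

\claim{3} $\sq N\cong\varphi[N]$ and $\ro N\cong\B$.

\pclaim{3} We apply Fact \ref{basic}(b). The range of $\varphi$ is dense, since
$\varphi(z)=e(p_z)$. By (\ref{total}), $\varphi(gu)\leq\varphi(g)$ for $g,u\in N$, so
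compatible elements have compatible images. Conversely, let
$b=\varphi(g)\wedge\varphi(h)>0$ and let $w$ be the concatenation of the words $h^{-1}$
and $g$. Since $b\in\ran\theta_g\cap\ran\theta_h$, the non-zero element
$\theta_g^{-1}(b)$ belongs to $\dom\theta_w$. By Claim 2 there is $z$ such that
$u=\overline{wz}\in S$. In $F$ we have $gz=hu$, and this element belongs to $gN\cap hN$.

\claim{4} $N$ is isomorphic to an analytic monoid.

\pclaim{4} Let $K_n$ be the free group on ${}^n\o$ and $\iota:F\to\prod_nK_n$ the
homomorphism given by $\iota(z)=\la z\rest n:n\in\o\ra$. It is injective: a reduced word
remains reduced in $K_n$ as soon as its finitely many generators have distinct
restrictions to $n$. Fix $k$ and signs $\varepsilon_1,\dots,\varepsilon_k$. Since $H$ and
$\leq$ are analytic, so is the set of all $\la z,z_1,\dots,z_k\ra$ for which there is a
$z_k^{\varepsilon_k}\dots z_1^{\varepsilon_1}$-chain from $p_z$. The map sending this
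tuple to $\iota(z_k)^{\varepsilon_k}\cdots\iota(z_1)^{\varepsilon_1}\iota(z)$ is
continuous. Thus $\iota[S]$ is a countable union of analytic sets, and
$\iota[N]=\bigcup_{j\in\o}\iota[S]^j$ is analytic.

\claim{5} If $H$ witnesses exact homogeneity, then $\varphi[N]=e[P]$.

\pclaim{5} Now $D=P$, which gives ``$\supset$''. Since $1\in e[P]$, for the other
inclusion it is enough, by (\ref{total}), to prove that $\theta_g[e[P]]\subset e[P]$ for
$g\in S$. Let $g=\overline{wz}$, let $r_0=p_z,q_1,\dots,r_k$ be a $w$-chain and let
$q\in P$. Choose $s_0\leq r_0$ such that $q\,R_z\,s_0$. Suppose that we have
$s_{i-1}\leq r_{i-1}$. Then $s_{i-1}\leq q_i$ and, as $\dom R_{a_i}$ is downwards closed,
there is $s_i$ such that $s_{i-1}R_{a_i}s_i$. By (S3), $s_i\leq r_i$. After $k$ steps we
obtain $\theta_g(e(q))=e(s_k)$.

\vspace{2mm}
Since $e[P]\cong\sq\P$, the theorem follows from Claims 3--5.
\kdok

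\begin{te}\rm\label{main1}
For a complete Boolean algebra $\B$ the following are equivalent:

(a) $\B\cong\B_\X$, for some countable relational structure $\X$;

(b) $\B\cong\ro\P$, for some analytically homogeneous pre-order $\P$;

(c) $\B\cong\ro N$, for some analytic monoid $N$;

(d) $\B\cong\B_\Gamma$, for some countable connected divisible graph $\Gamma$ with
$\cont$ copies.
\end{te}

\begin{te}\rm\label{main2}
For a partial order $\Q$ the following are equivalent:

(a) $\Q\cong\sq\P(\X)$, for some countable relational structure $\X$;

(b) $\Q\cong\sq\P$, for some exactly homogeneous pre-order $\P$;

(c) $\Q\cong\sq N$, for some analytic monoid $N$;

(d) $\Q\cong\sq\P(\Gamma)$, for some countable connected divisible graph $\Gamma$ with
$\cont$ copies.
\end{te}
\noindent{\bf Proof of Theorems \ref{main1} and \ref{main2}.}
In both theorems (a) $\Rightarrow$ (b) follows from Proposition \ref{nec},
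(b) $\Rightarrow$ (c) from Theorem \ref{free}, and (c) $\Rightarrow$ (d) from Theorems
\ref{closed} and \ref{graph}. Condition (d) is a special case of (a).
\kdok

In particular, larger languages give no new separative quotients, and whatever quotient
occurs in a column of the diagram occurs already in its third row.

\section{The size of the separative quotient}\label{S5}

\begin{ex}\rm\label{trees}
$\sq\P(\Gamma)\cong\la{}^{<\o}\kappa,\supset\ra$, for $\kappa\in\{\o,\o_1,\cont\}$.
There is an analytic equivalence relation $E$ on a Polish space $Y$ with exactly $\kappa$
classes. For $\o$ and $\cont$ take the equality. For $\o_1$ take the classical example:
two binary relations on $\o$ are equivalent iff they are isomorphic or neither is a well
ordering. For $p,q\in P={}^{<\o}Y$ let $p\leq q$ iff $|p|\geq|q|$ and $p(i)\,E\,q(i)$, for
all $i<|q|$. Then $\sq\P\cong\la{}^{<\o}\kappa,\supset\ra$, and the set
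$H=\{\la p,q,r\ra:r\leq p^\smallfrown q\leq r\}$ witnesses exact homogeneity. So Theorem
\ref{main2} provides a countable graph $\Gamma$. For $\kappa=\o_1$ we have
$\B_\Gamma\cong\Col(\o,\o_1)$.
\end{ex}

The exclusion of the cardinals between $\aleph_1$ and $\cont$ in the next theorem is an
application of the theorem of Harrington and Shelah on co-$\kappa$-Souslin equivalence
relations \cite{HarShe}. We give a direct proof of the case which we need.

\begin{te}\rm\label{size}
$\{|\sq\P(\X)|:\X\mbox{ is a countable structure}\}=\{1,\aleph_0,\aleph_1,\cont\}$.
\end{te}
\dok
The four values are attained by the one-way infinite path and by the graphs from Example
\ref{trees}. By Theorem 4.3 of \cite{Ktow}, a finite quotient has size 1. So we assume
that $X=\o$ and $|\sq\P(\X)|\geq\aleph_2$, and show that the size is $\cont$.

For $f,g$ in the closed set $Z=\Emb(\X)$ let $f\,E\,g$ iff $f$ and $g$ are compatible with
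the same elements of $Z$. By Proposition \ref{nec} we have to count the classes of $E$.
This definition gives an equivalence relation in every generic extension. Compatibility is
analytic, so $Z^2\setminus E$ is a ${\bf\Sigma}^1_2$ set. Its Shoenfield tree $T$, on
$\o\times\o\times\o_1$, satisfies $p[T]=Z^2\setminus E$ in the ground model and in all
extensions preserving $\o_1$ (see \cite{Jech}, Chapter 25).

Let $f_\alpha$, $\alpha<\o_2$, be pairwise inequivalent. Take a countable
${\mathcal E}\prec H_\lambda$, for a large regular $\lambda$, containing $T$ and this
sequence, and let $\Q=\la{\mathcal E}\cap[\o_2]^{\o_2},\subset\ra$. If $A\in\Q$, then a
function from ${\mathcal E}$ which maps $A$ into a set of size $\leq\aleph_1$ is constant
on densely many conditions below $A$. Hence a generic filter $G\subset\Q$ determines
$f_G\in\o^\o$ such that, for each $n$, we have $f_\alpha\rest n=f_G\rest n$ for all $\alpha$
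from some member of $G$. Since $Z$ is closed, $f_G\in Z$. The forcing $\Q\times\Q$ is
countable, so it preserves $\o_1$.

\claim{1} $\Q\times\Q$ forces that $f_{G_0}$ and $f_{G_1}$ are inequivalent.

\pclaim{1} Suppose that $\la A,B\ra$ forces the opposite, and let $G_0\times G_1$ be a
generic filter containing it. Let $\sigma\in{\mathcal E}$ be a permutation of $\o_2$ which
maps $A$ onto $A$ and fixes no point of $A$. It induces an automorphism of $\Q$ so, for
$G_0'=\{\sigma[C]:C\in G_0\}$, the filter $G_0'\times G_1$ is generic, contains
$\la A,B\ra$ and gives the same extension. Thus $f_{G_0}\,E\,f_{G_1}\,E\,f_{G_0'}$.

On the other hand, ${\mathcal E}$ contains a sequence $\la t_\alpha:\alpha\in A\ra$ such
that $\la f_\alpha,f_{\sigma(\alpha)},t_\alpha\ra\in[T]$, for all $\alpha\in A$. For each
$n$ the restriction of this triple to $n$ is constant on a member of $G_0$. The constant
values form a branch of $T$ whose first two coordinates are $f_{G_0}$ and $f_{G_0'}$. So
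these two are inequivalent, which is a contradiction.

\vspace{2mm}
Let $\dot t$ be a name such that $\la f_{G_0},f_{G_1},\dot t\,\ra$ is forced to be a branch
of $T$, and let $D_n$ be the open dense set of the conditions deciding its restriction to
$n$. Treating finitely many pairs at each level, choose $A_s\in\Q$, $s\in{}^{<\o}2$,
decreasing along the branches, such that $f_\alpha\rest n$ is constant on $A_s$ and
$\la A_s,A_{s'}\ra\in D_n$, for all different $s,s'\in{}^n2$. For $x\in2^\o$ let $g_x$ be
the union of the constant values on the sets $A_{x\rest n}$. If $x\neq y$, then the nodes
decided by the conditions $\la A_{x\rest n},A_{y\rest n}\ra$, for large $n$, form a branch
of $T$ showing that $\la g_x,g_y\ra\in p[T]$. So $E$ has $\cont$ classes.
\kdok

The following standard observations locate the new value in the diagram.

\begin{fac}\rm\label{anti}
(a) If $\I\supset\Fin$ is a proper ideal on $\o$ with the Baire property, then there are
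$\cont$ almost disjoint sets outside $\I$.

(b) If a countable structure $\X$ is indivisible or belongs to column $D$, then $\P(\X)$
has an antichain of size $\cont$.
\end{fac}
\dok
(a) By the theorem of Jalali-Naini and Talagrand \cite{Tal}, there is a partition of $\o$
into finite sets $J_n$ such that no union of infinitely many of them belongs to $\I$. Take
the sets $\bigcup_{n\in A}J_n$, where $A$ runs through an almost disjoint family of size
$\cont$.

(b) If $\X$ is indivisible, the sets containing no copy form a co-analytic ideal
(\cite{Ktow}, Theorems 3.1 and 5.1) and we use (a). In an atomless $\sigma$-closed poset we
take lower bounds of the branches of a binary tree of conditions, in which the two
successors of each node are incompatible.
\kdok

\section{Indivisible structures}\label{S6}

Here we hide a given graph in a labelling of the arcs of a generic digraph. The use of
tournaments as constraints comes from Henson \cite{Hen}, and the proof of indivisibility
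follows the usual pattern for free amalgamation classes; see El-Zahar and Sauer \cite{ElZS}.
The additional point is that the labels can be erased, and the self-embeddings still act on
them.

A set $S$ of vertices of a tournament is {\it autonomous} iff each vertex outside $S$ is
related in the same way to all elements of $S$. Let $\T$ be the well-known tournament on
$\{1,\dots,12\}$ in which $i\to i+1$, and $j\to i$ whenever $j\geq i+2$.

\begin{fac}\rm\label{tour}
$\T$ is rigid, and its only autonomous set of size $\geq2$ is the whole domain.
\end{fac}
\dok
The out-degrees are $1,1,2,3,\dots,9,10,10$, and an automorphism cannot exchange the ends of
an arc. So $\T$ is rigid. Let $S$ be autonomous and $i=\min S<j=\max S$. If $i>1$, then
$j\to i-1\to i$, and if $j<12$, then $j\to j+1\to i$. Hence $1,12\in S$. For $3\leq k\leq10$
we have $12\to k\to1$, so $k\in S$. Finally, $1\to2\to3$ and $10\to11\to12$ give $2,11\in S$.
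\kdok

\begin{te}\rm\label{indiv}
For each countable structure $\Y$ there is a countable indivisible digraph $\X$ such that
$\B_\Y$ embeds completely into $\B_\X$.
\end{te}
\dok
By Theorem \ref{main1} we can replace $\Y$ by a divisible graph $\Gamma$, which is then
neither complete nor edgeless. So the relations $\rho_0$ (equal), $\rho_1$ (adjacent) and
$\rho_2$ (different and non-adjacent) on $\Gamma$ are non-empty. Denote the six disjoint arcs
$\la1,2\ra,\la3,4\ra,\dots,\la11,12\ra$ of $\T$ by $d_0,d_0',d_1,d_1',d_2,d_2'$.

A {\it labelled digraph} is a set with an asymmetric relation $\to$ and a function $c$
assigning a vertex of $\Gamma$ to each arc. We regard it as a structure with one binary
relation for each label. It is {\it admissible} iff for each embedding $h$ of $\T$ into the
underlying digraph
\begin{equation}\label{adm}
c(h(d_i))\;\rho_i\;c(h(d_i')),\qquad\mbox{for }i=0,1,2 .
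\end{equation}
The class of finite admissible structures is hereditary and has countably many isomorphism
types. It is closed under free amalgamation, because a tournament in a free amalgam lies in
one of the factors. Let $\U=\la X,\to,c\ra$ be its Fra\"{\i}ss\'e limit (see \cite{Hodg},
Section 7.1). Then $\U$ is admissible and
\begin{itemize}
\item[$(*)$] if $A$ is an at most countable admissible structure, then each embedding of a
finite (possibly empty) substructure of $A$ into $\U$ extends to an embedding of $A$.
\end{itemize}
Let $\X=\la X,\to\ra$.

\claim{1} $\U$ is indivisible and, hence, so is $\X$.

\pclaim{1} Let $X=\{x_n:n\in\o\}$ be partitioned into $B_0$ and $B_1$, and try to embed $\U$
into $B_0$ point by point. If this fails, there are $n\in\o$ and an embedding $h$ of
$\{x_0,\dots,x_{n-1}\}$ into $\U$ all of whose extensions to $x_n$ send $x_n$ into $B_1$. In
the substructure $\{x_0,\dots,x_n\}$ replace $x_n$ by a new copy $U'$ of $\U$, each point of
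which has the same labelled arcs to and from $x_0,\dots,x_{n-1}$ as $x_n$ had. A copy of $\T$
in the resulting structure $A$ meets $U'$ in an autonomous set. By Fact \ref{tour} it lies in
$U'$ or has at most one point there, and in both cases (\ref{adm}) holds. By $(*)$, $h$
extends to an embedding of $A$ into $\U$, and this embedding maps $U'$ into $B_1$.

\claim{2} If $f\in\Emb(\X)$, if $s,s'$ are arcs and $c(s)\,\rho_i\,c(s')$, then
$c(f(s))\,\rho_i\,c(f(s'))$.

\pclaim{2} Let $A_0$ be the substructure of $\U$ on the ends of $s$ and $s'$. Take three new
copies $T_1,T_2,T_3$ of $\T$ and, adding no further arcs, identify

- the arc $d_0$ of $T_1$ with $s$, and the arc $d_0'$ of $T_3$ with $s'$;

- the arc $d_0'$ of $T_1$ with the arc $d_i$ of $T_2$, calling the result $t$;

- the arc $d_i'$ of $T_2$ with the arc $d_0$ of $T_3$, calling the result $t'$.

\noindent
Any two of the four pieces share at most one point or exactly one of these arcs, so each piece
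is a substructure of the union $A$. Put $c(t)=c(s)$ and $c(t')=c(s')$. Since the relations
$\rho_j$ are non-empty, the remaining new arcs can be labelled so that (\ref{adm}) holds in
each $T_m$. The arcs $s,s',t,t'$ cover at most eight points, and any other point of $A$ has
all its neighbours in the unique $T_m$ containing it. Thus $T_1,T_2,T_3$ are the only copies
of $\T$ in $A$ and, as $\T$ is rigid, $A$ is admissible. By $(*)$ we can assume that $A$ is a
substructure of $\U$. The sets $f[T_m]$ are copies of $\T$ in $\X$, so the admissibility of
$\U$ gives
$$c(f(s))=c(f(t))\;\rho_i\;c(f(t'))=c(f(s')).$$

\claim{3} There is a homomorphism $\psi$ from $\Emb(\X)$ onto $\Emb(\Gamma)$.

\pclaim{3} By $(*)$, each vertex of $\Gamma$ is the label of an arc. By Claim 2, the formula
$\psi(f)(c(s))=c(f(s))$ defines a function $\psi(f)$ on $\Gamma$ (take $i=0$), which is a
self-embedding (take $i=1,2$). Clearly $\psi(f\circ g)=\psi(f)\circ\psi(g)$ and
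$\psi(\id)=\id$. If $\gamma\in\Emb(\Gamma)$, then $\la X,\to,\gamma\circ c\ra$ is admissible.
An embedding $f$ of this structure into $\U$ belongs to $\Emb(\X)$, and $\psi(f)=\gamma$.

\vspace{2mm}
By Claim 3, $\psi[f\down]=\psi(f)\down$, for each $f\in\Emb(\X)$. So $\psi$ is a continuous
open surjection for the topologies of downwards closed sets, and $O\mapsto\psi^{-1}[O]$ is a
complete embedding between their algebras of regular open sets. By Proposition \ref{nec} these
algebras are $\B_\Gamma$ and $\B_\X$.
\kdok

\begin{cor}\rm\label{collapse}
There is a digraph $\X\in C_4$ such that $\B_\X\cong\Col(\o,\cont)$.
\end{cor}
\dok
Apply Theorem \ref{indiv} to the graph from Example \ref{trees}, for $\kappa=\cont$. Then
$\sq\P(\X)$ has size $\cont$ and forces that $\cont$ of the ground model is countable. The
completion of every such forcing is $\Col(\o,\cont)$ (\cite{Jech}, Lemma 26.7). Since
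$\sq\P(\X)$ is not $\sigma$-closed and $\X$ is indivisible, $\X\in C_4$.
\kdok

\section{Inside $\bf C_3$}\label{S7}

Figure \ref{FIG} is now verified. By Theorem \ref{size} its bottom line lists all possible
sizes, by Fact \ref{anti}(b) the size is $\cont$ in $C_4$ and in column $D$, and by Example
\ref{trees} both parts of $C_3$ are non-empty. The remaining entries are those of \cite{Ktow}.
We finish with some applications of Theorem \ref{main2}. In the first two we give an operation
$p\cdot q$ with a Borel graph $H$, such that $q\mapsto p\cdot q$ is an isomorphism from $\P$
onto $p\down$.

\begin{ex}\rm\label{random}
A graph $\Gamma\in C_3$ for which $\sq\P(\Gamma)$ is the measure algebra without zero.
Let $\lambda$ be the Lebesgue measure on $[0,1]$. Its measure algebra is a Polish space under
the metric $\lambda(p\bigtriangleup q)$, and the order is closed. Let $P$ be the set of non-zero
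elements. For $p\in P$ the function $\tau_p(x)=\lambda(p\cap[0,x])/\lambda(p)$ is, modulo null
sets, a measure preserving bijection from $p$, with the normalized measure, onto $[0,1]$. Put
$p\cdot q=p\cap\tau_p^{-1}[q]$. Then $r=p\cdot q$ iff
$$\lambda(r\cap[0,x])=\lambda(p)\,\lambda(q\cap[0,\tau_p(x)]),\qquad
\mbox{for all rational }x\in[0,1],$$
so $H$ is closed in $P^3$. The resulting poset $\P(\Gamma)$ is atomless, ccc and adds no Cohen
reals.

By Fact \ref{anti}(a), an atomless quotient of $P(\o)$ by a co-analytic ideal has an antichain
of size $\cont$ below each condition. So the representation by such quotients, which is proved
in \cite{Ktow} for $C_4$ and mentioned in the introduction of its arXiv version also for $C_3$,
does not extend to $C_3$.
\end{ex}

\begin{ex}\rm\label{classical}
The Sacks, Miller, Laver, Mathias and Silver forcings are realized by graphs from $C_3$.
For a perfect tree $p$ let $\tau_p$ be the natural bijection from ${}^{<\o}2$ onto the set of
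its splitting nodes, and let $p\cdot q$ consist of the initial segments of the elements of
$\tau_p[q]$. The same formula, with ${}^{<\o}\o$ and with successors listed increasingly, works
for Laver trees and for Miller trees in which each node has one or infinitely many immediate
successors. Let $\tau_A$ be the increasing enumeration of $A\in[\o]^\o$. For Mathias conditions
put $\la s,A\ra\cdot\la t,B\ra=\la s\cup\tau_A[t],\tau_A[B]\ra$, and for Silver conditions put
$p\cdot q=p\cup(q\circ\tau_{\o\setminus\dom p}^{-1})$.
\end{ex}

Although the structures are countable, their forcing types are closed under some uncountable
products.

\begin{prop}\rm\label{powers}
Let $\X$ be a countable structure, $\kappa\in\{\o_1,\cont\}$, and let $\Q$ be the product of
$\kappa$ copies of $\P(\X)$ with finite (resp.\ countable) supports. Then
$\sq\Q\cong\sq\P(\Gamma)$, for some countable graph $\Gamma$.
\end{prop}
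\dok
Let $M$ be the monoid of the functions $v:\kappa\to\Emb(\X)$ which are equal to $\id$ outside a
finite (resp.\ countable) set. It is left cancellative, its pre-order is the coordinatewise one,
and $\sq M\cong\sq\Q$.

If $\kappa=\o_1$, let $Y$ be the space of binary relations on $\o$, let $\approx$ be the
isomorphism relation and $W$ the set of well orderings. If $\kappa=\cont$, let $Y=W=2^\o$ and let
$\approx$ be the equality. In both cases $\approx$ is analytic, $W$ is co-analytic and invariant,
and the restriction $\sim$ of $\approx$ to $W$ is co-analytic (two well orderings are isomorphic
iff neither is isomorphic to a proper initial segment of the other). We identify $\kappa$ with
$W/{\sim}$.

Let $P$ be the analytic set of all finite (resp.\ at most countable) sequences
$s=\la\la x_i,f_i\ra:i<n\ra$, $n\leq\o$, in $Y\times\Emb(\X)$ such that $x_i\not\sim x_j$, for
$i\neq j$. For $x\in W$ put $v_s([x])=f_i$, if $x\sim x_i$, and $v_s([x])=\id$, if there is no
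such $i$. Then $s\mapsto v_s$ maps $P$ onto $M$. The relation
$$\Val(s,x,f)\;\Leftrightarrow\;\exists i\,(x\approx x_i\wedge f=f_i)\;\vee\;
(f=\id\wedge\forall i\;x\not\sim x_i)$$
is analytic and, for $x\in W$, says that $v_s([x])=f$. Let $H=\{\la s,t,u\ra:v_u=v_sv_t\}$. A
triple belongs to $H$ iff each of the countably many points $x$ listed in $s$, $t$ or $u$
satisfies
$$x\notin W\;\vee\;\exists f,g\;\big(\Val(s,x,f)\wedge\Val(t,x,g)\wedge\Val(u,x,f\circ g)\big).$$
So $H$ is analytic, and so is the pre-order on $P$ given by
$u\leq s\Leftrightarrow v_u\leq v_s\Leftrightarrow\exists t\,\la s,t,u\ra\in H$. The empty
sequence is a largest element and, by left cancellation, each $H_s$ is exact. Since
$\sq\P\cong\sq M$, Theorem \ref{main2} applies.
\kdok

\begin{ex}\rm\label{cohen}
A ccc poset of copies whose separative quotient has size $\aleph_1$.
For the digraph $\X$ of the binary tree we have $\P(\X)\cong\la{}^{<\o}2,\supset\ra$
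(\cite{Ktow}, Example 4.4). Using finite supports in Proposition \ref{powers} we obtain countable
graphs whose algebras are the Cohen algebras adding $\aleph_1$ and $\cont$ reals. In the first
case $|\sq\P(\Gamma)|=\aleph_1$. Similarly, Example \ref{classical} and countable supports give
the side-by-side product of $\aleph_1$ Sacks forcings.
\end{ex}

Finally, a pre-order with no homogeneity at all still appears as a factor, and the countable
chain condition can be kept.

\begin{prop}\rm\label{factor}
If $\P$ is an analytic pre-order with a largest element, then there are a countable graph $\Gamma$
and a pre-order $\P'$ such that $\sq\P(\Gamma)\cong\sq(\P\times\P')$. If all finite powers of $\P$
are ccc, then $\P(\Gamma)$ can be taken to be ccc.
\end{prop}
\dok
Let $J=P\times\o$, and let $\Q$ consist of the functions $s:J\to P$ such that $s(p,n)\leq p$ for
all $\la p,n\ra$, and $s(p,n)=p$ with finitely many exceptions, ordered coordinatewise. This is a
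finite support product of cones of $\P$, one of which is $\P$ itself. If all finite powers of $\P$
are ccc, then so are all finite subproducts and, by the $\Delta$-system lemma, so is $\Q$. It
remains to show that $\Q$ is exactly homogeneous.

Fix a Borel linear order on the Polish space containing $P$, and order $J$ by comparing the second
coordinates first. Coding $s$ by the increasing list of its exceptional arguments, together with
their values, we make $\Q$ an analytic pre-order. For $s\in\Q$ and $p\in P$ the set
$s^{-1}[\{p\}]$ differs from $\{p\}\times\o$ by a finite set, so it has order type $\o$. Let
$\beta_s(p,n)$ be its $n$-th element. Then $\beta_s$ is a permutation of $J$ and
$s(\beta_s(p,n))=p$. Hence $t\mapsto s\cdot t=t\circ\beta_s^{-1}$ is an isomorphism from $\Q$ onto
$s\down$, with the inverse $u\mapsto u\circ\beta_s$. An exceptional argument of $s\cdot t$ is
exceptional for $s$, or is the $\beta_s$-image of one exceptional for $t$. So the code of
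$s\cdot t$ is computed from the codes of $s$ and $t$ by finitely many comparisons, the operation
is Borel, and its graph is analytic.
\kdok

\end{document}
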